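\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
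\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}

\title[Tensor categories of finite length modules]{Tensor categories of finite length modules\\ for vertex operator algebras: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a vertex operator algebra whose irreducible ordinary modules are $C_1$-cofinite and whose grading-restricted generalized Verma modules have finite length. Creutzig and Yang proved that the finite length generalized $V$-modules form a braided tensor category. We give a short, self-contained proof that does not use the logarithmic tensor category theory of Huang, Lepowsky and Zhang.

The proof rests on one statement about conformal blocks: letting two points collide amounts to replacing the two modules at these points by their tensor product. The same argument reproves Huang's theorem that the $C_1$-cofinite modules for any vertex operator algebra form a braided monoidal category.
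\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor categories of vertex operator algebras}
The standard construction of a braided tensor category of modules for a vertex operator algebra is the theory of Huang, Lepowsky and Zhang \cite{HLZ}, developed in eight papers. Applying it means verifying a list of assumptions. Creutzig and Yang \cite{CY}, extending the treatment of the Virasoro algebra in \cite{CJORY}, verified them for a large class of vertex operator algebras. This produced tensor categories for affine Lie algebras at many non-admissible levels. Their proof combines \cite{HLZ} with Huang's differential equations \cite{H2}, Huang's criterion for the applicability of the theory \cite{H3}, and Miyamoto's theorem on fusion products \cite{Mi}.

McRae \cite{Mc} observed that the argument works whenever the $C_1$-cofinite modules are closed under contragredients. Huang \cite{H4} then removed this condition by generalizing \cite{HLZ}. In a different direction, Moriwaki \cite{Mo} used conformal blocks to construct a pseudo-braided category of $C_1$-cofinite modules, and showed that it is a tensor category in the rational $C_2$-cofinite case. As far as we know, all existing proofs of the theorem of Creutzig and Yang go through \cite{HLZ}.

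\subsection{Main results}
We give a direct proof of the following theorem. As in \cite{CY}, a braided tensor category is an abelian braided monoidal category, and rigidity is not asserted.

\begin{theorem}[{\cite[Thm.~3.3.5]{CY}}]\label{thm:main}
Let $V$ be a vertex operator algebra. Assume that every irreducible ordinary $V$-module is $C_1$-cofinite and that every grading-restricted generalized Verma module for $V$ has finite length. Then the category $\cO^{fin}$ of finite length generalized $V$-modules coincides with the category of lower bounded $C_1$-cofinite generalized $V$-modules, and it is a braided tensor category.
\end{theorem}

The two hypotheses serve only to identify the two categories, which takes a few lines. The real content is the next statement, which we prove from the definitions.

\begin{theorem}[cf.\ {\cite[Thm.~1.2]{H4}}]\label{thm:C1}
For any vertex operator algebra $V$, the category $\cC$ of lower bounded $C_1$-cofinite generalized $V$-modules is a $\CC$-linear braided monoidal category with unit $V$. Its tensor product represents logarithmic intertwining operators, and its structure isomorphisms are determined by \eqref{eq:assoc}, \eqref{eq:braid} and \eqref{eq:unit}.
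\end{theorem}

The resulting structure is the one obtained in \cite{CY} (Remark \ref{rem:HLZ}). Huang's theorem also covers M\"obius vertex algebras and the full vertex tensor structure, which we do not discuss.

\subsection{The method}
Let $\cB(W_1,\dots,W_n;X)$ be the space of genus zero conformal blocks with inputs $W_i$ and output $X$. The central result, Theorem \ref{thm:fact}, is a bijection
\[
\cB(W_1\boxtimes W_2,W_3,\dots,W_n;X)\longrightarrow \cB(W_1,W_2,W_3,\dots,W_n;X).
\]
It follows that both bracketings of a triple product represent $\cB(W_1,W_2,W_3;-)$, and this gives the associativity isomorphism. The bijection comes from three short lemmas.
\begin{enumerate}
\item A single induction (Lemma \ref{lem:red}) expresses a block through finitely many of its values, with coefficients regular at $z_1=z_2$. It yields the existence of $\boxtimes$, the finite dimensionality of $\cB$, and a differential equation with a simple pole at $z_1=z_2$.
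\item A single inequality (Lemma \ref{lem:fuchs}) shows that formal solutions of this equation converge, and that the exponents of convergent solutions have a uniform lower bound.
\item The coefficients of a series satisfying the Jacobi identity of an intertwining operator automatically span a module (Lemma \ref{lem:span}). This supplies the intermediate module.
\end{enumerate}
We need no contragredient modules, no $P(z)$-compatibility or local grading restriction conditions, and no theory of regular singularities in several variables. Apart from basic complex analysis, we use without proof only the elementary properties of weak modules \cite[Sec.~4.1]{LL} and the universal property of generalized Verma modules \cite{DLM}.

\subsection{Relation to earlier work}
The reduction in (1) goes back to Nahm \cite{N}, Abe and Nagatomo \cite{AN}, and Huang \cite{H2}, who also derived regular singular equations from it. Proposition \ref{prop:tensor} is Miyamoto's theorem \cite{Mi} together with Nahm's inequality; see also \cite{MS,H4}. The inequality in (2) is the classical majorant estimate of Fuchsian theory. Finding the intermediate module among the coefficients of an expansion is the idea of \cite{H1} and \cite[Part VI]{HLZ}. Lemma \ref{lem:span} replaces the compatibility conditions used there, and its proof is a locality argument in the spirit of \cite{Li}.

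The passage from conformal blocks to a braided category follows \cite{TK,KL,NT} and, most closely, \cite{Mo}. Checking the pentagon at one configuration suited to all five bracketings is taken from \cite[Part VIII]{HLZ}. Our contribution is the direct proof of Theorem \ref{thm:fact} for arbitrary $V$, and the observation that the collision of two points is enough for the whole construction.

\section{Vertex operator algebras}

\subsection{Preliminaries on modules}
Throughout, $V$ is a vertex operator algebra over $\CC$, not assumed simple or of CFT type. A \emph{weak module} is a vector space with operators $Y(v,x)=\sum_m v_mx^{-m-1}$ satisfying lower truncation, the vacuum property and the Jacobi identity. The Virasoro relations and the $L_{-1}$-derivative property follow from these axioms \cite[Sec.~4.1]{LL}.

By a \emph{module} we mean a lower bounded generalized module. This is a weak module $W=\bigoplus_{h\in\CC}W_{[h]}$, graded by generalized $L_0$-eigenspaces, such that for each $h$ we have $W_{[h+m]}=0$ for all integers $m\ll0$. A vector in $W_{[h]}$ is \emph{homogeneous} of \emph{weight} $h$ and \emph{degree} $\lfloor\re h\rfloor$. The mode $v_m$ raises weight and degree by $\wt v-m-1$. Put $\ov W=\prod_hW_{[h]}$, and note that every generalized eigenvector of $L_0$ in $\ov W$ lies in $W$.

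A module is \emph{ordinary} if $L_0$ is semisimple with finite dimensional eigenspaces. It has \emph{finite length} if it has a finite composition series with irreducible ordinary factors.

Let $C_1(W)$ be the span of the vectors $v_{-1}w$ with $\wt v>0$ and $w\in W$. Since $(L_{-1}v)_{-k}=kv_{-k-1}$, it contains $v_{-k}w$ for all $k\geq1$ and $\wt v>0$. We call $W$ \emph{$C_1$-cofinite} if $\dim W/C_1(W)<\infty$, and write $\cC$ for the category of $C_1$-cofinite modules. It contains $V$, because $v=v_{-1}\one$.

\begin{lemma}\label{lem:bounds}
Let $W$ be a module such that $W/C_1(W)$ has dimension at most $d$ and weights in a finite set $\Sigma$. Then the weights of $W$ lie in $\Sigma+\NN$. Each $\dim W_{[h]}$, and the order of nilpotency of the nilpotent part of $L_0$, have finite bounds that depend on $W$ only through $d$ and $\Sigma$. If $d=0$, then $W=0$.
\end{lemma}
\begin{proof}
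By induction on the weight in each coset of $\ZZ$, the module $W$ is spanned by the vectors $v^1_{-1}\cdots v^k_{-1}p$, where $\wt v^j>0$ and $p$ lies in a fixed graded complement of $C_1(W)$. This gives all the claims except the one on the nilpotent part of $L_0$. That operator commutes with all modes, so its order is at most $\max_{h\in\Sigma}\dim W_{[h]}$.
\end{proof}

\subsection{Intertwining operators}
Let $W_1,W_2$ be modules. Let $H$ be a vector space with operators $v_m$, for $v\in V$ and $m\in\ZZ$, that are linear in $v$. Consider series
\[
\cZ(w_1,x)w_2\in H\{x\}[\log x],
\]
bilinear in $w_1\in W_1$ and $w_2\in W_2$, whose exponents are bounded below in each coset of $\ZZ$. We are interested in the conditions
\begin{multline}\label{eq:J}
\sum_{i\geq0}\binom{\ell}{i}\Big((-x)^iv_{\ell+m-i}\cZ(w_1,x)w_2-(-x)^{\ell-i}\cZ(w_1,x)v_{m+i}w_2\Big)\\
=\sum_{i\geq0}\binom{m}{i}x^{m-i}\cZ(v_{\ell+i}w_1,x)w_2\qquad(v\in V,\ \ell,m\in\ZZ)
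\end{multline}
and
\begin{equation}\label{eq:D}
\partial_x\cZ(w_1,x)=\cZ(L_{-1}w_1,x).
\end{equation}
If $H$ is a module, these say that $\cZ$ is a (logarithmic) \emph{intertwining operator}, since \eqref{eq:J} is the Jacobi identity in components. We call $\cZ$ \emph{surjective} if its coefficients span $H$.

The case $\ell=0$ of \eqref{eq:J} is the commutator formula
\begin{equation}\label{eq:comm}
v_m\cZ(w_1,x)w_2=\cZ(w_1,x)v_mw_2+\sum_{i\geq0}\binom mi x^{m-i}\cZ(v_iw_1,x)w_2.
\end{equation}
Taking $v=\omega$ and $m=1$, and using \eqref{eq:D}, we get
\begin{equation}\label{eq:L0}
L_0\cZ(w_1,x)w_2=\cZ(L_0w_1,x)w_2+\cZ(w_1,x)L_0w_2+x\partial_x\cZ(w_1,x)w_2.
\end{equation}
So for homogeneous $w_1,w_2$, the coefficient of $x^s(\log x)^k$ is a generalized eigenvector of $L_0$ with eigenvalue $s+\wt w_1+\wt w_2$. If $H$ is a module, we may therefore evaluate $\cZ$ in $\ov H$ at $x=1$, $\log x=0$, and \eqref{eq:L0} integrates to
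\begin{equation}\label{eq:conj}
\cZ(w_1,x)w_2=x^{L_0}\cZ(x^{-L_0}w_1,1)x^{-L_0}w_2.
\end{equation}

\begin{definition}
The series $\cZ$ is \emph{tame} if there are a finite set $S\subset\CC$ and $K\in\NN$ with the following property. For all homogeneous $w_1,w_2$, the series $\cZ(w_1,x)w_2$ involves only monomials $x^s(\log x)^k$ with $s+\wt w_1+\wt w_2\in S+\NN$ and $k\leq K$.
\end{definition}

By Lemma \ref{lem:bounds} and \eqref{eq:conj}, intertwining operators among objects of $\cC$ are tame. Moreover, $S$ and $K$ depend on the target only through the data $d$ and $\Sigma$ of that lemma.

In the next lemma nothing is assumed about the operators $v_m$ on $H$, not even commutation relations.

\begin{lemma}\label{lem:span}
Let $\cZ$ be a tame series satisfying \eqref{eq:J} and \eqref{eq:D}. Then the span $M\subset H$ of its coefficients is a module.
\end{lemma}
\begin{proof}
Formula \eqref{eq:comm} shows that $M$ is stable under the $v_m$ and that $\one_m=\delta_{m,-1}$ on $M$. It also shows that each coefficient is killed by $v_m$ for $m\gg0$. Taking $\ell=N$ large in \eqref{eq:J} gives
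\begin{equation}\label{eq:loc}
(y-x)^NY(v,y)\cZ(w_1,x)=(y-x)^N\cZ(w_1,x)Y(v,y),
\end{equation}
where $N$ depends only on $v$ and $w_1$.

The Jacobi identity for $M$ asserts that, for all $u,v\in V$ and $n\in\ZZ$, the series
\begin{multline*}
J=(y_1-y_2)^nY(u,y_1)Y(v,y_2)-(-y_2+y_1)^nY(v,y_2)Y(u,y_1)\\
-\sum_{j\geq0}Y(u_{n+j}v,y_2)\,\frac{\partial_{y_2}^j}{j!}\,y_1^{-1}\delta(y_2/y_1)
\end{multline*}
acts as zero. Only finitely many vertex operators occur in $J$, and $J$ acts as zero on $W_2$. Hence, by \eqref{eq:loc}, for large $N$,
\[
(y_1-x)^N(y_2-x)^NJ\cZ(w_1,x)w_2=(y_1-x)^N(y_2-x)^N\cZ(w_1,x)Jw_2=0.
\]
If $J\cZ(w_1,x)w_2$ were nonzero, its lowest term in $x$ would be killed by $(y_1y_2)^N$, which is impossible. So $J$ vanishes on $M$, and $M$ is a weak module. By \eqref{eq:L0} and tameness, it is spanned by generalized $L_0$-eigenvectors with eigenvalues in $S+\NN$.
\end{proof}

\subsection{Generalized Verma modules}\label{sec:verma}
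For a module $U$ over Zhu's algebra $A(V)$, let $F(U)$ be the generalized Verma module \cite{DLM}. We use only its universal property. Suppose that a module $W$ is generated by a subspace that is killed by all weight-lowering modes and is isomorphic to $U$ under the zero modes. Then $W$ is a quotient of $F(U)$.

Following \cite[Sec.~2.2]{CY}, the \emph{grading-restricted} generalized Verma modules are the $F(U)$ with $\dim U<\infty$. This is the sense in which the hypothesis of Theorem \ref{thm:main} is used there. We need it only for irreducible $U$.

\section{Conformal blocks and tensor products}

\subsection{Conformal blocks}
Let $\Conf_n$ be the space of $n$-tuples $z=(z_1,\dots,z_n)$ of distinct complex numbers. Put $z_{ij}=z_i-z_j$ and $\cO_n=\CC[z_i,z_{ij}^{-1}]$. A \emph{domain over} $\Conf_n$ is a connected complex manifold with a local biholomorphism to $\Conf_n$.

A \emph{test function} is an element $f$ of $\cO_n[t,(t-z_1)^{-1},\dots,(t-z_n)^{-1}]$. We write
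\[
f=\sum_kf_{i,k}(t-z_i)^k,\qquad f=\sum_kf_{\infty,k}t^k
\]
for its Laurent expansions at $z_i$ and at $\infty$. Their coefficients lie in $\cO_n$.

Fix $W_1,\dots,W_n\in\cC$ and a module $X$. A superscript $(i)$ indicates that an operator acts on the $i$th factor of $W_1\otimes\cdots\otimes W_n$.

\begin{definition}
Let $X\in\cC$, and let $\Omega$ be a domain over $\Conf_n$. A \emph{block} on $\Omega$ is a linear map $\Phi$ from $W_1\otimes\cdots\otimes W_n$ to the componentwise holomorphic functions $\Omega\to\ov X$ such that
\begin{gather}
\sum_kf_{\infty,k}\,v_k\Phi(w)=\sum_{j=1}^n\sum_kf_{j,k}\,\Phi(v_k^{(j)}w),\label{eq:ward}\\
\partial_{z_j}\Phi(w)=\Phi(L_{-1}^{(j)}w)\label{eq:der}
\end{gather}
for all $v\in V$, all test functions $f$ and all $j$. We denote the space of blocks by $\cB_\Omega(W_1,\dots,W_n;X)$.
\end{definition}

In each weight of $X$, both sides of the \emph{Ward identity} \eqref{eq:ward} are finite sums. By partial fractions, it suffices to impose it for $f=(t-z_j)^m$ with $m\in\ZZ$. The identity makes sense for any module $X$ and any map $\Phi$ with values in $\prod_hX_{[h]}\otimes\cF$, where $\cF$ is an $\cO_n$-module. We shall take for $\cF$ holomorphic functions, formal series, or $\CC$ with $\cO_n$ acting by evaluation at a point.

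\begin{lemma}\label{lem:one}
For $n=1$, the blocks are exactly the maps $e^{z_1L_{-1}}g$ with $g\in\Hom_V(W_1,X)$.
\end{lemma}
\begin{proof}
For $f=(t-z_1)^m$ we have $\sum_kf_{\infty,k}v_k=e^{z_1L_{-1}}v_me^{-z_1L_{-1}}$. So \eqref{eq:ward} says that $g=e^{-z_1L_{-1}}\Phi$ commutes with all modes, and then $g$ takes values in $X$. Given this, \eqref{eq:der} says that $g$ is constant.
\end{proof}

\subsection{Differential equations}
Let $n\geq2$ and $x=z_1-z_2$. Let $R\subset\cO_n$ be the subring generated by the $z_i$ and by the $z_{ij}^{-1}$ with $\{i,j\}\neq\{1,2\}$. Thus $\cO_n=R[x^{-1}]$. A \emph{raising operator} is a formal sum $\sum_{k\geq1}T_k$, where $T_k\in\End(X)\otimes R$ raises weights by $k$.

Choose a homogeneous basis of a graded complement of each $C_1(W_i)$, and let $\cP$ be the finite set of tensor products of these basis vectors. For a tensor $w=w_1\otimes\cdots\otimes w_n$ of homogeneous vectors, put
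\[
\nu(w)=\deg w_1+\deg w_2,\qquad \Phi^\sharp(w)=x^{\nu(w)}\Phi(w).
\]

\begin{lemma}\label{lem:red}
For each such $w$ there are $c_{w,p}\in R$, independent of $X$, and raising operators $T_{w,p}$ such that every solution $\Phi$ of \eqref{eq:ward} satisfies
\begin{equation}\label{eq:red}
\Phi^\sharp(w)=\sum_{p\in\cP}(c_{w,p}+T_{w,p})\Phi^\sharp(p).
\end{equation}
If $n=2$, the $T_{w,p}$ take values in $C_1(X)$ componentwise.
\end{lemma}
\begin{proof}
We use induction on $\sum_i\deg w_i$, which is bounded below. By linearity we may assume that $w=v^{(i)}_{-1}u$ with $\Delta=\wt v\geq1$. Take
\[
f=\frac1{t-z_i}\quad(i\leq2),\qquad\qquad f=\frac1{t-z_i}\Big(\frac{t-z_2}{z_i-z_2}\Big)^{\Delta-1}\quad(i\geq3).
\]
The only finite pole of $f$ is a simple pole at $z_i$ with residue $1$. So \eqref{eq:ward} gives
\[
\Phi^\sharp(w)=x^{\nu(w)-\nu(u)}\sum_kf_{\infty,k}v_k\Phi^\sharp(u)-\sum_j\sum_{k\geq0}x^{\epsilon(j,k)}f_{j,k}\,\Phi^\sharp(v_k^{(j)}u),
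\]
where $\epsilon(j,k)=\nu(w)-\nu(v_k^{(j)}u)$. All tensors on the right have smaller total degree than $w$.

We have $\nu(w)\geq\nu(u)$ and $f_{\infty,k}\in R$, and $f_{\infty,k}=0$ unless $k\leq\Delta-2$. Hence the first term is a raising operator applied to $\Phi^\sharp(u)$. If $n=2$, it involves only the $v_k$ with $k\leq-1$, whose images lie in $C_1(X)$.

It remains to check that $x^{\epsilon(j,k)}f_{j,k}\in R$.
\begin{itemize}
\item If $j\geq3$, then $\epsilon(j,k)\geq0$ and $f_{j,k}\in R$.
\item If $i,j\leq2$, then $\epsilon(j,k)=k+1$, and $f_{j,k}$ is $0$ or $\pm x^{-k-1}$.
\item If $j\leq2<i$, then $\epsilon(j,k)=k+1-\Delta$. The factor $(t-z_2)^{\Delta-1}$ equals $(t-z_j)^{\Delta-1}$ or $((t-z_j)+x)^{\Delta-1}$, so $f_{j,k}\in x^{\Delta-1-k}R$.\qedhere
\end{itemize}
\end{proof}

Let $G$ be the vector $(\Phi^\sharp(p))_{p\in\cP}$. For $v=\omega$ and $f=t$, the Ward identity reads $L_0\Phi(w)=\sum_j\Phi((L_0^{(j)}+z_jL_{-1}^{(j)})w)$. Applying Lemma \ref{lem:red} to the right side gives
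\begin{equation}\label{eq:euler}
L_0G=(E+T')G.
\end{equation}
Here $E$ is a matrix over $\cO_n$ that is independent of $X$, and $T'$ is an $\cO_n$-linear combination of matrices whose entries are among the $T_{w,p}$.

If $\Phi$ also satisfies \eqref{eq:der}, then $x\partial_{z_1}\Phi^\sharp(p)=\nu(p)\Phi^\sharp(p)+\Phi^\sharp(L^{(1)}_{-1}p)$. Hence, in the coordinates $x,z_2,\dots,z_n$,
\begin{equation}\label{eq:ode}
x\partial_xG=(A+T)G,
\end{equation}
where $A$ is a matrix over $R$ and $T$ is a matrix of raising operators. In the same way, each $\partial_{z_j}G$ is expressed linearly through $G$, with coefficients in $\cO_n$ and without lowering weights.

\begin{prop}\label{prop:local}
Let $X\in\cC$. A germ of a block can be continued analytically, as a block, along every path in $\Conf_n$. Each space $\cB_\Omega(W_1,\dots,W_n;X)$ is finite dimensional.
\end{prop}
\begin{proof}
For $n=1$ this follows from Lemmas \ref{lem:bounds} and \ref{lem:one}, so let $n\geq2$. The components of $G$ of degree at most $N$ satisfy a finite linear system of first order equations with coefficients holomorphic on $\Conf_n$. A solution defined near the centre of a ball in $\Conf_n$ extends holomorphically to the ball, by integration along radii. Then \eqref{eq:red} extends every $\Phi(w)$, and \eqref{eq:ward} and \eqref{eq:der} persist by the identity theorem. A chain of balls gives the first claim.

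Now fix $z\in\Omega$. If $G(z)\neq0$, choose a weight $h$ of least real part for which the component $G_h(z)$ is nonzero. By \eqref{eq:euler}, $L_0G_h(z)=E(z)G_h(z)$, so $h$ is an eigenvalue of $E(z)$. Thus $G(z)$ is determined by finitely many of its components. If $G(z)=0$, then every $\Phi(w)$ vanishes at $z$ by \eqref{eq:red}, and so do all its derivatives by \eqref{eq:der}. Hence $\Phi=0$.
\end{proof}

\subsection{Construction of the tensor product}

\begin{prop}\label{prop:tensor}
For $W_1,W_2\in\cC$ there are an object $W_1\boxtimes W_2\in\cC$ and a surjective intertwining operator $\cY$ with target $W_1\boxtimes W_2$ that has the following property. Every intertwining operator from $W_1\otimes W_2$ to a module $X$ equals $g\circ\cY$ for a unique $g\in\Hom_V(W_1\boxtimes W_2,X)$.
\end{prop}
\begin{proof}
Let $\cZ$ be a surjective intertwining operator with values in a module $X$. By \eqref{eq:J}, the map $\Phi(w_1\otimes w_2)=\cZ(w_1,1)w_2$ satisfies \eqref{eq:ward} at the point $z=(1,0)$. Let $Q$ be the image of $\Phi$ in $\ov{X/C_1(X)}$. By \eqref{eq:red}, it is spanned by the images of the $\Phi(p)$. By \eqref{eq:euler}, it is stable under $L_0$, with eigenvalues in the spectrum $\Sigma$ of $E(1,0)$.

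Therefore $Q$ is a graded subspace of $X/C_1(X)$. By \eqref{eq:conj} it contains the images of all coefficients of $\cZ$, so $Q=X/C_1(X)$. Thus $X\in\cC$, and Lemma \ref{lem:bounds} applies with $d=|\cP|$ and $\Sigma$, neither of which depends on $\cZ$.

It follows that the surjective intertwining operators $(X_a,\cZ_a)$ form a set up to isomorphism, and that they are tame with common $S$ and $K$. So $\cY=(\cZ_a)_a$ is a tame series with coefficients in $\prod_aX_a$, and it satisfies \eqref{eq:J} and \eqref{eq:D}. Let $W_1\boxtimes W_2$ be the span of its coefficients. This is a module by Lemma \ref{lem:span}, and it lies in $\cC$ by what we have just proved.

The coefficients of any intertwining operator span a submodule of its target, by \eqref{eq:comm}. So the required $g$ is one of the projections followed by an inclusion. It is unique because $\cY$ is surjective.
\end{proof}

We write $\cY$ for the universal operator of any pair of modules. The rule
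\[
(g_1\boxtimes g_2)\cY(w_1,x)w_2=\cY(g_1w_1,x)g_2w_2
\]
makes $\boxtimes$ a bilinear bifunctor on $\cC$.

\section{Collision of two points}

\subsection{Logarithmic series}
A \emph{logarithmic series} in $x_1,\dots,x_r$ is a series
\[
\sum_{s,k}c_{s,k}\prod_jx_j^{s_j}(\log x_j)^{k_j},
\]
where $s$ runs over finitely many cosets of $\ZZ^r$ in $\CC^r$ and $k$ runs over a finite set. The exponents are not assumed bounded below. It converges \emph{normally} if the suprema of its terms over each compact set have a finite sum. For vector-valued series this is meant componentwise.

\begin{lemma}\label{lem:laurent}
Consider a finite dimensional space of vector-valued holomorphic functions of $\log x_1,\dots,\log x_r$, where $(x_1,\dots,x_r)$ ranges over a product of annuli. Suppose that the space is stable under each translation $\log x_j\mapsto\log x_j+2\pi\ii$. Then each of its elements is the sum of a unique normally convergent logarithmic series.

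The same holds with holomorphic parameters, on which the radii may depend continuously. The coefficients are then holomorphic in the parameters.
\end{lemma}
\begin{proof}
Let $\vec\Phi$ be the column formed by a basis. The translations act on it by commuting invertible matrices, which we write as $e^{2\pi\ii N_j}$ with commuting $N_j$. Then $\exp(-\sum_jN_j\log x_j)\vec\Phi$ is single valued, so it has a normally convergent Laurent expansion. Multiplying back gives existence. The cosets and the powers of logarithms are determined by the $N_j$, so they are the same for all components.

For uniqueness, suppose that a nonzero series sums to zero. A suitable polynomial in the translations isolates one coset and the coefficient of a maximal monomial in the logarithms. This leaves a nonzero Laurent series with sum zero, which is impossible.
\end{proof}

\begin{lemma}\label{lem:fuchs}
Let $B=\sum_{j\geq0}B_jx^j$ be a series of operators on a normed space, and suppose that $\alpha=\sum_j\|B_j\|r^j<\infty$ for some $r>0$. Let $G=\sum_sG_s(\log x)x^s$ be a logarithmic series, where the $G_s$ are polynomials of degree at most $K$. Let $\|G_s\|$ be the largest norm of a coefficient of $G_s$, and put
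\[
b_s=\|G_s\|r^{\re s},\qquad C=2\alpha+K+1.
\]
\begin{enumerate}
\item If $G_s=0$ for $\re s\ll0$ and $x\partial_xG=BG$, then $\sum_sb_s<\infty$.
\item Suppose that $\sum_sb_s<\infty$, and that $x\partial_xG=BG$ holds in all exponents $s$ with $\re s\leq-C$. Then $G_s=0$ for these $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the exponent $s$ the equation reads $sG_s+G_s'=\sum_jB_jG_{s-j}$, and $\|G_s'\|\leq K\|G_s\|$. So for $|\re s|\geq C$ it implies
\[
(2\alpha+1)\,b_s\leq\sum_{j\geq0}\|B_j\|r^j\,b_{s-j}.
\]
For (1), sum this over $C\leq\re s\leq N$. The sum $\sigma_N$ of these $b_s$ satisfies $(2\alpha+1)\sigma_N\leq\alpha(\sigma_N+\sum_{\re s<C}b_s)$, so it is bounded in $N$. For (2), sum over $\re s\leq-C$. The sum $\sigma$ of these $b_s$ satisfies $(2\alpha+1)\sigma\leq\alpha\sigma$, so $\sigma=0$.
\end{proof}

\subsection{Expansion of blocks}
Let $n\geq2$ and $W_1,\dots,W_n,X\in\cC$. Let $\Omega$ be a simply connected domain over $\Conf_{n-1}$, with coordinates $z'=(z_2,\dots,z_n)$. Put $\rho(z')=\min_{j\geq3}|z_j-z_2|$, with $\rho=\infty$ if $n=2$, and set
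\[
\Omega^+=\{(\log x,z')\in\CC\times\Omega:\ |x|<\rho(z')\}.
\]
Through $z_1=z_2+x$, this is a simply connected domain over $\Conf_n$. The elements of $R$ are holomorphic on $|x|<\rho(z')$, including at $x=0$.

Let $H$ be the space of linear maps from $W_3\otimes\cdots\otimes W_n$ to the holomorphic functions $\Omega\to\ov X$. A \emph{formal block} is a tame series $\cZ$ with coefficients in $H$ such that
\[
\Phi(w)=\big(\cZ(w_1,x)w_2\big)(w_3\otimes\cdots\otimes w_n)
\]
satisfies \eqref{eq:ward} and \eqref{eq:der}. Here $z_1=z_2+x$, and the elements of $\cO_n$ are expanded as Laurent series in $x$.

\begin{prop}\label{prop:expand}
Every formal block converges normally on $\Omega^+$. Summation is a bijection from the formal blocks onto $\cB_{\Omega^+}(W_1,\dots,W_n;X)$.
\end{prop}
\begin{proof}
Let $D\subset\Omega$ be a small closed ball and let $0<r<\min_D\rho$. We use supremum norms over $D$. For an element of $R$, the norms of the Taylor coefficients in $x$ are summable against $r^j$.

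Given a formal block, the components of $G$ of degree at most $N$ satisfy the finite system obtained by truncating \eqref{eq:ode}. By Lemma \ref{lem:fuchs}(1), applied for all $D$ and $r$, they converge normally on $\Omega^+$. By \eqref{eq:red}, so does every $\Phi(w)$. The sum is a block, and it determines the series by the uniqueness in Lemma \ref{lem:laurent}.

Conversely, the space of blocks on $\Omega^+$ is finite dimensional by Proposition \ref{prop:local}, and it is stable under $\log x\mapsto\log x+2\pi\ii$. By Lemma \ref{lem:laurent}, a block $\Phi$ has a logarithmic expansion in $x$ whose cosets and bound $K$ do not depend on $w$ or on the component. This expansion satisfies \eqref{eq:ward} and \eqref{eq:der}. To see that it is tame, we must bound its exponents from below.

Fix $D$ and $r$. Let $G^{(N)}$ be the degree $N$ part of $G$, normed by the maximum over $p\in\cP$. The norms of the Taylor coefficients of the scalar matrix $A$ in \eqref{eq:ode} are bounded independently of $N$. So one constant $C$ serves in Lemma \ref{lem:fuchs} for all $N$.

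We claim that no $G^{(N)}$ has an exponent with $\re s\leq-C$. This is trivial for $N\ll0$. Suppose that it holds in all degrees less than $N$. The degree $N$ part of $TG$ involves only those degrees and nonnegative powers of $x$. Hence $x\partial_xG^{(N)}=AG^{(N)}$ in all exponents with $\re s\leq-C$. Lemma \ref{lem:fuchs}(2) proves the claim on $D$, and the identity theorem proves it on $\Omega$.

By \eqref{eq:red}, every exponent of $\Phi(w)$ now satisfies $\re s>-C-\nu(w)$. Since the weights of $W_1$ and $W_2$ lie in finitely many cosets of $\ZZ$, the expansion is tame.
\end{proof}

\subsection{Factorization}

\begin{theorem}\label{thm:fact}
Let $\Psi\in\cB_\Omega(W_1\boxtimes W_2,W_3,\dots,W_n;X)$. Then the series
\[
\Psi\big(\cY(w_1,x)w_2\otimes w_3\otimes\cdots\otimes w_n\big)
\]
converges normally on $\Omega^+$. Its sum defines a bijection, natural in $X$,
\[
\cB_\Omega(W_1\boxtimes W_2,W_3,\dots,W_n;X)\longrightarrow\cB_{\Omega^+}(W_1,W_2,W_3,\dots,W_n;X).
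\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:expand}, it suffices to show that $\Psi\mapsto\Psi\circ\cY$ is a bijection onto the formal blocks. We do this by rewriting both notions in terms of $H$.

Let $g$ be a test function for the points $z_2,\dots,z_n$. Define an operator $v\{g\}$ on $H$ by collecting the terms of the Ward identity that do not come from $z_2$:
\[
(v\{g\}\mu)(e)=\sum_kg_{\infty,k}\,v_k(\mu(e))-\sum_{j\geq3}\sum_kg_{j,k}\,\mu(v_k^{(j)}e).
\]
Equip $H$ with the operators $v_m=v\{(t-z_2)^m\}$, and write $L_{-1}=\omega_0$. Let $H^\circ$ be the subspace of those $\mu\in H$ that are killed by $v_m$ for $m\gg0$, for each $v$, and satisfy
\begin{gather}
v\{g\}\mu=\sum_{k\geq0}g_{2,k}\,v_k\mu\qquad\text{for }g=(t-z_j)^m,\ j\geq3,\ m\in\ZZ,\label{eq:a}\\
\partial_{z_2}\mu=L_{-1}\mu,\qquad\partial_{z_j}\mu=\mu\circ L_{-1}^{(j)}\quad(j\geq3).\label{eq:b}
\end{gather}
The first of the following two statements merely restates the definition of a block.
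\begin{itemize}
\item[(I)] For $M\in\cC$, an element of $\cB_\Omega(M,W_3,\dots,W_n;X)$ is the same as a linear map $M\to H$ that commutes with all $v_m$ and has image in $H^\circ$.
\item[(II)] A tame series $\cZ$ is a formal block if and only if it satisfies \eqref{eq:J} and \eqref{eq:D} and has coefficients in $H^\circ$.
\end{itemize}

To prove (II), first take $f=(t-z_1)^\ell(t-z_2)^m$. At $\infty$ and at the $z_j$ with $j\geq3$, its expansion in $x$ is $\sum_i\binom\ell i(-x)^i(t-z_2)^{\ell+m-i}$. At $z_2$ and at $z_1$ it equals, respectively,
\[
\sum_i\binom\ell i(-x)^{\ell-i}(t-z_2)^{m+i}\qquad\text{and}\qquad\sum_i\binom mix^{m-i}(t-z_1)^{\ell+i}.
\]
So the Ward identity for this $f$ is exactly \eqref{eq:J}. Assume from now on that \eqref{eq:J} holds. By \eqref{eq:comm}, each coefficient of $\cZ$ is then killed by $v_m$ for $m\gg0$.

Next take $g=(t-z_j)^m$ with $j\geq3$. Then $g_{1,i}=\sum_kg_{2,k}\binom kix^{k-i}$, so the Ward identity for $g$ reads
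\[
v\{g\}\cZ(w_1,x)w_2=\sum_{k\geq0}g_{2,k}\Big(\cZ(w_1,x)v_kw_2+\sum_i\binom kix^{k-i}\cZ(v_iw_1,x)w_2\Big).
\]
By \eqref{eq:comm}, this is \eqref{eq:a} for the coefficients of $\cZ$. The functions $f$ and $g$ considered so far span all test functions over $\cO_n$.

Finally, \eqref{eq:der} for $j=1$ is \eqref{eq:D}. The derivative in $z_2$ at fixed $x$ is $\partial_{z_1}+\partial_{z_2}$, and \eqref{eq:comm} gives
\[
\cZ(L_{-1}w_1,x)w_2+\cZ(w_1,x)L_{-1}w_2=L_{-1}\cZ(w_1,x)w_2.
\]
So the remaining cases of \eqref{eq:der} amount to \eqref{eq:b}. This proves (II).

By (I) and (II), $\Psi\circ\cY$ is a formal block. It determines $\Psi$, because $\cY$ is surjective. Conversely, let $\cZ$ be a formal block. By (II) and Lemma \ref{lem:span}, its coefficients span a module $M\subset H^\circ$, and $\cZ$ is an intertwining operator with values in $M$. Proposition \ref{prop:tensor} gives a homomorphism $\Psi:W_1\boxtimes W_2\to M$ with $\cZ=\Psi\circ\cY$. By (I), $\Psi$ is a block.
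\end{proof}

The definition of a block is symmetric in the points, so the theorem applies to any two of them.

\section{Tensor categories of vertex operator algebras}

\subsection{Associativity isomorphism}
The \emph{chamber} of real points $z_1>\dots>z_n$ is contractible. Let $\cB(W_1,\dots,W_n;X)$ be the space of germs of blocks along it. By Proposition \ref{prop:local}, these are the blocks on the universal cover of $\Conf_n$, and also the blocks on any simply connected domain over $\Conf_n$ with a base point over the chamber. Positive numbers are always given their real logarithms.

Apply Theorem \ref{thm:fact} to two adjacent points $z_i>z_{i+1}$, taking for $\Omega$ the universal cover of $\Conf_{n-1}$. This fuses $W_i$ and $W_{i+1}$ into one module placed at $z_{i+1}$. Let $\tau$ be a bracketing of $W_1\boxtimes\cdots\boxtimes W_n$, and let $W_\tau$ be the resulting object. We fuse as $\tau$ prescribes, starting from the left when there is a choice, and finish with Lemma \ref{lem:one}. This gives a block $\Phi_\tau$ with values in $\ov{W_\tau}$ such that
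\begin{equation}\label{eq:rep}
\Hom_V(W_\tau,X)\longrightarrow\cB(W_1,\dots,W_n;X),\qquad g\mapsto g\Phi_\tau,
\end{equation}
is a bijection for every $X\in\cC$. For example,
\begin{align*}
\Phi_{12}&=e^{z_2L_{-1}}\cY(w_1,z_{12})w_2,\\
\Phi_{1(23)}&=e^{z_3L_{-1}}\cY(w_1,z_{13})\cY(w_2,z_{23})w_3,\\
\Phi_{(12)3}&=e^{z_3L_{-1}}\cY(\cY(w_1,z_{12})w_2,z_{23})w_3,
\end{align*}
where the last formula holds on the part of the chamber with $z_{12}<z_{23}$.

The two triple products thus represent the same functor. So there is a unique isomorphism
\[
\cA:W_1\boxtimes(W_2\boxtimes W_3)\to(W_1\boxtimes W_2)\boxtimes W_3
\]
with $\cA\Phi_{1(23)}=\Phi_{(12)3}$, that is,
\begin{equation}\label{eq:assoc}
\cA\,\cY(w_1,z_{13})\cY(w_2,z_{23})w_3=\cY(\cY(w_1,z_{12})w_2,z_{23})w_3\qquad(0<z_{12}<z_{23}).
\end{equation}
It is natural in the $W_i$, by this formula and the injectivity of \eqref{eq:rep}.

\begin{prop}\label{prop:pent}
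The isomorphisms $\cA$ satisfy the pentagon axiom.
\end{prop}
\begin{proof}
We work at real points $z$ near $(7,6,4,0)$. The table lists the five series $\cY_\tau$, their variables in the order of fusion, and the values of these variables at $(7,6,4,0)$.
\[
\begin{array}{lll}
\cY(w_1,z_{14})\cY(w_2,z_{24})\cY(w_3,z_{34})w_4 & z_{34},z_{24},z_{14} & 4,6,7\\
\cY(\cY(w_1,z_{12})w_2,z_{24})\cY(w_3,z_{34})w_4 & z_{12},z_{34},z_{24} & 1,4,6\\
\cY(\cY(\cY(w_1,z_{12})w_2,z_{23})w_3,z_{34})w_4 & z_{12},z_{23},z_{34} & 1,2,4\\
\cY(\cY(w_1,z_{13})\cY(w_2,z_{23})w_3,z_{34})w_4 & z_{23},z_{13},z_{34} & 2,3,4\\
\cY(w_1,z_{14})\cY(\cY(w_2,z_{23})w_3,z_{34})w_4 & z_{23},z_{34},z_{14} & 2,4,7
\end{array}
\]
We first show that $\cY_\tau$ converges absolutely to $e^{-z_4L_{-1}}\Phi_\tau$.

Fix $z_4$, and let the three variables of a row range over thin annuli with the listed radii. Every $z_{ij}$ is a signed sum of these variables in which one term is larger in modulus than the others together. So the four points stay distinct. By Proposition \ref{prop:local} and Lemma \ref{lem:laurent}, the function $e^{-z_4L_{-1}}\Phi_\tau$ has an absolutely convergent logarithmic expansion in the three variables.

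The condition $|x|<\rho$ holds at each fusion in the table. So Theorem \ref{thm:fact} gives the expansion of the same function in the first variable, with the others fixed and real. It then gives the expansions of the resulting coefficients in the second variable, and then in the third. This iterated expansion is $\cY_\tau$. By uniqueness of expansions, applied to one variable at a time, it coincides with the absolutely convergent one.

Each $\cY_\tau$ is therefore a double sum, over the weights of its two intermediate modules, that can be taken in either order. Each arrow of the pentagon changes one pair of brackets and keeps the other. Fix the weight of the intermediate module that belongs to the pair that is kept, and sum over the other weight. By \eqref{eq:assoc}, the arrow carries the one partial sum to the other. Indeed, the triples of points that occur are near $(7,6,0)$, $(6,4,0)$, $(7,4,0)$ and $(7,6,4)$, and each satisfies the inequality in \eqref{eq:assoc}.

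Summing over the fixed weight, we see that each arrow carries the block $\Phi_\tau$ of its source to that of its target near $(7,6,4,0)$, and hence everywhere. Both sides of the pentagon thus send $\Phi_{1(2(34))}$ to $\Phi_{((12)3)4}$. They are equal by \eqref{eq:rep}.
\end{proof}

\subsection{Braiding isomorphism}
We now keep the point $z_i$ attached to $W_i$ and allow the modules to appear in any order. Each order has its own chamber. Let $\tau$ and $\tau'$ be bracketed orderings, and let $\gamma$ be a path in $\Conf_n$ from the chamber of $\tau'$ to that of $\tau$. By \eqref{eq:rep}, the continuation of $\Phi_{\tau'}$ along $\gamma$ equals $g\Phi_\tau$ for a unique $g:W_\tau\to W_{\tau'}$. We say that $\gamma$ \emph{induces} $g$.

Homotopic paths induce the same morphism, and concatenation of paths corresponds to composition. In particular $g$ is invertible. For $n=3$, constant paths induce $\cA$ and $\cA^{-1}$.

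Let $\cR:W_1\boxtimes W_2\to W_2\boxtimes W_1$ be induced by the counterclockwise half turn of two points. Continuing $\Phi_{21}=e^{z_1L_{-1}}\cY(w_2,z_{21})w_1$ along this path and comparing with $\Phi_{12}$ gives
\begin{equation}\label{eq:braid}
\cR\,\cY(w_1,x)w_2=e^{xL_{-1}}\cY(w_2,e^{\pi\ii}x)w_1,
\end{equation}
where $\log(e^{\pi\ii}x)=\log x+\pi\ii$. This formula shows that $\cR$ is natural.

\begin{prop}\label{prop:hex}
The isomorphisms $\cR$ and $\cA$ satisfy both hexagon axioms.
\end{prop}
\begin{proof}
We identify paths that induce the morphisms in the hexagons. All half turns are counterclockwise.

First consider $\cR_{W_1\boxtimes W_2,W_3}$. The blocks $\Phi_{3(12)}$ and $\Phi_{(12)3}$ arise from two-point blocks by substituting $\cY(w_1,x)w_2$. Keep $x=z_{12}>0$ small and fixed, and let $z_2$ and $z_3$ make a half turn. Since the series in Theorem \ref{thm:fact} converges normally on $\Omega^+$, it can be continued term by term. So $\cR_{W_1\boxtimes W_2,W_3}$ is induced by the half turn of the close pair $z_1,z_2$ with $z_3$. Likewise $\cR_{W_1,W_2\boxtimes W_3}$ is induced by the half turn of $z_1$ with the close pair $z_2,z_3$.

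Next consider $\cR\boxtimes\id$. Let $\Psi$ be the two-point block of $(W_2\boxtimes W_1)\boxtimes W_3$. For small $z_{21}>0$ we have
\[
\Phi_{(21)3}=\Psi(\cY(w_2,z_{21})w_1\otimes w_3)(z_1,z_3).
\]
Let $z_2$ make a half turn about $z_1$. With $x=z_{12}>0$, the result is
\[
\Psi(\cY(w_2,e^{\pi\ii}x)w_1\otimes w_3)(z_2+x,z_3).
\]
Expand each term in a Taylor series about $z_2$, using \eqref{eq:der}. For small $x$ the double series converges absolutely, by normal convergence and Cauchy's estimates. Regrouping it and using \eqref{eq:braid} gives
\[
\Psi\big(e^{xL_{-1}}\cY(w_2,e^{\pi\ii}x)w_1\otimes w_3\big)(z_2,z_3)=(\cR\boxtimes\id)\Phi_{(12)3}.
\]
So $\cR\boxtimes\id$ is induced by the half turn of the two points concerned. The same computation applies to $\id\boxtimes\cR$.

The half turn of a point with a close pair is homotopic to its two successive half turns with the members of the pair. Hence the two sides of each hexagon are induced by homotopic paths.
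\end{proof}

\subsection{Unit isomorphisms}
Let $\cZ$ be an intertwining operator from $V\otimes W$ to $X$. By \eqref{eq:D}, $g=\cZ(\one,x)$ is independent of $x$, and by \eqref{eq:comm} it is a homomorphism $W\to X$. Taking $w_1=\one$, $\ell=-1$ and $m=0$ in \eqref{eq:J} gives $\cZ(v,x)=gY(v,x)$. So $(W,Y)$ has the universal property of $V\boxtimes W$.

We obtain natural isomorphisms $l:V\boxtimes W\to W$ and $r=l\circ\cR:W\boxtimes V\to W$ with
\begin{equation}\label{eq:unit}
l\,\cY(v,x)w=Y(v,x)w,\qquad r\,\cY(w,x)v=e^{xL_{-1}}Y(v,-x)w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
After Propositions \ref{prop:tensor}, \ref{prop:pent} and \ref{prop:hex}, only the triangle axiom remains. Put $W_2=V$ and $w_2=\one$ in \eqref{eq:assoc}. Since $\cY(\one,x)w_3=l^{-1}w_3$, we get
\[
(r\boxtimes\id)\,\cA\,(\id\boxtimes l^{-1})\,\cY(w_1,z_{13})w_3=\cY(e^{z_{12}L_{-1}}w_1,z_{23})w_3=\cY(w_1,z_{13})w_3,
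\]
where the last step is Taylor's theorem. By \eqref{eq:rep}, $(r\boxtimes\id)\cA=\id\boxtimes l$.
\end{proof}

\begin{remark}\label{rem:HLZ}
Evaluation at $x=1$ identifies intertwining operators with $P(1)$-intertwining maps \cite[Part III, Prop.~4.8]{HLZ}, so $\boxtimes$ is the bifunctor $\boxtimes_{P(1)}$. The structure isomorphisms of \cite[Part VIII, Sec.~12.2]{HLZ} satisfy \eqref{eq:assoc}, \eqref{eq:braid} and \eqref{eq:unit}; see \cite[Sec.~3.3]{CKM}. These formulas determine them, so our structure is the one in \cite[Thm.~3.3.4]{CY}. This comparison is not used in any proof.
\end{remark}

\subsection{Finite length modules}
The identification of the two categories is the argument of \cite{CJORY,CY}, written as an induction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $d(W)=\dim W/C_1(W)$. For a submodule $W'\subset W$ we have
\[
d(W/W')=\dim W/(C_1(W)+W'),\qquad d(W)\leq d(W')+d(W/W').
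\]
Since irreducible ordinary modules are $C_1$-cofinite, the inequality gives $\cO^{fin}\subset\cC$.

Conversely, let $W\in\cC$. We show by induction on $d(W)$ that $W$ has finite length. If $d(W)=0$, then $W=0$ by Lemma \ref{lem:bounds}. Otherwise, let $h$ be a weight of $W$ of least real part. The space $W_{[h]}$ is a finite dimensional $A(V)$-module. It is killed by the weight-lowering modes and meets $C_1(W)$ trivially.

Choose an irreducible $A(V)$-submodule $U\subset W_{[h]}$, and let $W'$ be the submodule of $W$ that it generates. By Section \ref{sec:verma}, $W'$ is a quotient of $F(U)$, so it has finite length. Since $U\not\subset C_1(W)$, we have $d(W/W')<d(W)$. So $W/W'$ has finite length, and therefore so does $W$.

Thus $\cO^{fin}=\cC$. This category is abelian, because finite length is preserved by submodules, quotients and finite direct sums. It is braided monoidal by Theorem \ref{thm:C1}.
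\end{proof}

\subsection{Tensor categories of affine Lie algebras}
Let $\frg$ be a finite dimensional simple Lie algebra, and let $L_k(\frg)$ be its simple affine vertex operator algebra at a level $k\neq-h^\vee$. We recover the form of the theorem that is used for the examples in \cite{CY}.

\begin{cor}[{\cite[Thm.~3.4.3]{CY}}]
If the grading-restricted generalized Verma modules for $L_k(\frg)$ have finite length, then the category $KL_k(\frg)$ of finite length generalized $L_k(\frg)$-modules is a braided tensor category.
\end{cor}
\begin{proof}
An irreducible ordinary module $W$ is generated from its finite dimensional lowest weight space by the modes $a_{-m}$ with $a\in\frg$ and $m\geq1$. These modes map $W$ into $C_1(W)$. So $W$ is $C_1$-cofinite, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
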